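\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,array}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{/\!/}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short calculation of $C_2$-equivariant $\cA(1)$]{A short calculation of the cohomology of $C_2$-equivariant $\cA(1)$ and the homotopy of $\MakeLowercase{ko}_{C_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillou, Hill, Isaksen, and Ravenel computed the cohomology of $\cA^{C_2}(1)$ and deduced the completed $RO(C_2)$-graded homotopy ring of $ko_{C_2}$. We give a short proof of both results. The $\R$-motivic cohomology of $\cA(1)$ has no $\tau^4$-torsion, and this reduces the contribution of the negative cone to one short exact sequence. The proof uses no Massey products, and it determines all products in both rings.
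\end{abstract}

\maketitle

\section{Introduction}

Connective real $K$-theory is the standard first test of an Adams spectral sequence. For the group $C_2$, this test was carried out by Guillou, Hill, Isaksen, and Ravenel \cite{GHIR}. They computed the cohomology of the subalgebra $\cA^{C_2}(1)$ of the equivariant Steenrod algebra. They then showed that the Adams spectral sequence for $ko_{C_2}$ collapses, and that its abutment is nearly $\tau^4$-periodic, and they described that abutment by generators and relations.

The cohomology of $\cA^{C_2}(1)$ is a sum $R\oplus N$. The ring $R$ is the cohomology of $\R$-motivic $\cA(1)$, first computed by Hill \cite{H}, and $N$ comes from the negative cone in the cohomology of a point. Most of the work in \cite{GHIR} concerns $N$. Its $\rho$-Bockstein spectral sequence has differentials of unbounded length, and many of its products are hidden and are recovered from Massey products. Further hidden extensions occur in homotopy. Kong \cite{K} later gave a second calculation of the homotopy, though not of $\Ext$, by realizing the effective slice tower of Hermitian $K$-theory.

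Our proof rests on three observations. First, the boundary map for reduction modulo $\rho$ is $R$-linear. Its values on $\tau$, $\tau^2$, and $\tau^3$, together with the $\rho$-inverted calculation, give the whole ring $R$ (Theorem \ref{thm:R}). Second, $R$ has no $\tau^4$-torsion. Writing $t=\tau^4$, it follows formally that there is an exact sequence
\[
0\to\operatorname{coker}(\lambda)\to N\to\ker(\lambda)\to0,
\qquad
\lambda\colon R/t^\infty\to (R/t^\infty)[\rho^{-1}].
\]
The two ends lie in different Milnor--Witt degrees, so the sequence computes $N$ (Theorem \ref{thm:N}). The hidden extensions found in \cite{GHIR} become the relations of $R$, divided by powers of $t$ and $\rho$. Third, the cofiber of $t$ on $ko_{C_2}$ is nonequivariantly contractible. This gives periodicity at once (Theorem \ref{thm:period}), and the homotopy ring follows (Theorems \ref{thm:Lambda} and \ref{thm:Pi}).

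Each of these observations has antecedents. The use of the $\rho$-inverted calculation to force the structure of $R$ is due to Dugger and Isaksen \cite{DI2} and is also used in \cite{GHIR}. Belmont and Isaksen \cite{BI} use the boundary map to find hidden extensions. Behrens and Shah \cite{BS} explain negative cones by local duality, and they recover equivariant homotopy from motivic homotopy by localization. For the sphere, Ma \cite{Ma} and Guillou and Isaksen \cite{GI} relate $\Ext$ of the negative cone to $\tau$-inverted $\Ext$. Periodicity of the $\rho$-torsion is explained by homotopy orbits in a remark in \cite{GHIR}, and Balderrama \cite{Ba} uses the cofiber of $\rho$ to settle extensions in Borel $KO$-theory. What we add is that, for $\cA(1)$, these ideas can replace the Bockstein and Massey product calculations in the negative cone entirely.

No calculation from \cite{GHIR}, \cite{H}, or \cite{K} is assumed. As in \cite{GHIR}, we start from the known structure of the Steenrod algebras, the cohomology of $\C$-motivic $\cA(1)$, and the cohomology of $k\R$. We do not revisit the auxiliary calculations in \cite{GHIR} that compare with $\cE(1)$ and with the homotopy of $k\R$.

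\subsection{Organization}

Section \ref{sec:Ext} collects the algebraic input. Sections \ref{sec:R} and \ref{sec:N} compute $R$ and $N$. Section \ref{sec:ko} identifies the Adams $E_2$-page of $ko_{C_2}$; it follows the argument of \cite{GHIR} and is included for completeness. Section \ref{sec:homotopy} computes the homotopy ring.

\subsection{Notation}

\begin{enumerate}
\item $\Ext$ is graded by stem, filtration, and weight $(s,f,w)$. The Milnor--Witt degree is $mw=s-w$, and congruences for $mw$ are always modulo $4$. A subscript, as in $R_n$, indicates the part with $mw=n$.
\item $\bM=\F_2[\tau,\rho]$, with $\tau$ in degree $(0,0,-1)$ and $\rho$ in degree $(-1,0,-1)$. We write $t=\tau^4$.
\item $\pi_{s,w}$ is the $2$-completed homotopy group of $ko_{C_2}$ in degree $(s-w)+w\sigma$, where $\sigma$ is the sign representation. We write $\Pi_n=\bigoplus_w\pi_{n+w,w}$.
\item $\ell(0),\ell(1),\ldots$ is the increasing sequence $0,1,2,4,8,9,10,12,\ldots$ of nonnegative integers congruent to $0$, $1$, $2$, or $4$ modulo $8$.
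\end{enumerate}

\section{Ext groups}\label{sec:Ext}

\subsection{The cobar complex}

The dual of $\cA^\R(1)$ is the Hopf algebroid \cite{V}
\[
\Gamma=\bM[\tau_0,\tau_1,\xi_1]/(\tau_0^2+\rho\tau_1+\tau\xi_1+\rho\tau_0\xi_1,\ \tau_1^2,\ \xi_1^2).
\]
The elements $\tau_0$ and $\xi_1$ are primitive, $\eta_R(\rho)=\rho$, and $\eta_R(\tau)=\tau+\rho\tau_0$. Squaring the first relation gives $\tau_0^4=0$, so $t$ is invariant.

Let $K$ be the cobar complex of $\Gamma$, and let $R=H(K)$. Then $K$ is free over $\bM$ and is a differential algebra over $P=\F_2[\rho,t]$. For fixed $f$ and $mw$, it is finitely generated over $\F_2[\rho]$, so its stems are bounded above.

By \cite[Proposition 6.2 and Theorem 6.41]{HK}, the equivariant cohomology of a point is a square-zero extension $\bM^{C_2}=\bM\oplus NC$. The negative cone $NC$ has a basis of elements $\frac{\gamma}{\rho^j\tau^k}$ in degree $(j,0,j+k+1)$, for $j\ge0$ and $k\ge1$. The action of $\bM$ is the one that the notation suggests, and $\eta_R$ multiplies $\frac{\gamma}{\rho^j\tau^k}$ by $(1+\rho\tau_0/\tau)^{-k}$. In other words, $\frac{\gamma}{\rho^j\tau^k}\mapsto\rho^{-j-1}\tau^{-k}$ is an isomorphism of comodules
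\begin{equation}\label{eq:NC}
NC\cong\frac{\bM[\rho^{-1},t^{-1}]}{\bM[\rho^{-1}]+\bM[t^{-1}]}
\end{equation}
that raises the stem by one. The dual of $\cA^{C_2}(1)$ is $\bM^{C_2}\otimes_\bM\Gamma$ \cite{HK,Ri}. Its cobar complex is therefore $K\oplus(NC\otimes_\bM K)$, and the cohomology of $\cA^{C_2}(1)$ is
\[
E=R\oplus N,\qquad N=H(NC\otimes_\bM K),\qquad N\cdot N=0.
\]

\subsection{Reduction modulo $\rho$}

The ring $C=H(K/\rho)$ is the cohomology of $\C$-motivic $\cA(1)$. By \cite{IS},
\[
C=\F_2[\tau,h_0,h_1,a,b]/(h_0h_1,\ \tau h_1^3,\ h_1a,\ a^2+h_0^2b),
\]
where $h_0=[\tau_0]$, $h_1=[\xi_1]$, and $a$ and $b$ have degrees $(4,3,2)$ and $(8,4,4)$. Thus $C$ has a basis consisting of the $\tau^jb^k$-multiples of $h_0^i$, $h_0^ia$, $h_1$, and $h_1^2$, together with the elements $b^kh_1^{i+3}$.

There is a long exact sequence
\[
\cdots\to R\xrightarrow{\ \rho\ }R\xrightarrow{\ \iota\ }C\xrightarrow{\ \partial\ }R\xrightarrow{\ \rho\ }\cdots.
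\]
The map $\partial$ is $R$-linear. It preserves $s$, raises $f$ by one, and lowers $mw$ by one. Since stems are bounded above,
\begin{equation}\label{eq:div}
\text{every nonzero homogeneous element of $R$ is $\rho^jy$ with $\iota y\ne0$.}
\end{equation}

The cocycles $[\tau_0]$, $[\xi_1]$, and $[\tau_0^2]$ define classes $h_0$, $h_1$, and $x$ in $R$. Set $u=\partial(\tau^3)$. The formula for $\eta_R(\tau)$ gives $\iota x=\tau h_1$, $\iota u=\tau^2h_0$, $\partial\tau=h_0$, and $\partial(\tau^2)=\rho x$. By linearity, for all $y$ in $R$,
\begin{equation}\label{eq:bdry}
\partial(\tau\cdot\iota y)=h_0y,\qquad
\partial(\tau^2\cdot\iota y)=\rho xy,\qquad
\partial(\tau^3\cdot\iota y)=uy.
\end{equation}

\subsection{Inverting $\rho$}

\begin{prop}\label{prop:G}
The ring $G=R[\rho^{-1}]$ is $\F_2[\rho^{\pm1},t,h_1]$.
\end{prop}

\begin{proof}
After inverting $\rho$, the first relation of $\Gamma$ eliminates $\tau_1$, and $\tau_1^2=0$ becomes $\tau_0^4=0$. Since $\rho\tau_0=\eta_L(\tau)+\eta_R(\tau)$, we obtain
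\[
\Gamma[\rho^{-1}]\cong(\bM\otimes_P\bM)[\rho^{-1}]\otimes\F_2[\xi_1]/\xi_1^2.
\]
The first factor has cohomology $P[\rho^{-1}]$ by faithfully flat descent along $P\to\bM$. The second has cohomology $\F_2[h_1]$.
\end{proof}

\section{The cohomology of $\cA^\R(1)$}\label{sec:R}

We first construct the three remaining generators.

\begin{lemma}\label{lem:gens}
The elements $a$, $\tau^2a$, and $b$ of $C$ lift to elements $a$, $c$, and $b$ of $R$ such that
\[
h_1x^2=\rho a,\qquad th_1^3=\rho c,\qquad h_1c=\rho^3b,\qquad \partial(\tau^3h_1^2)=\rho^2a.
\]
\end{lemma}

\begin{proof}
The groups $C_1$ and $C_2$ lie in stems at most $2$ and at most $4$ respectively. By \eqref{eq:div}, so do $R_1$ and $R_2$. Hence $\partial a=0$, and $a$ has a lift, which is the only nonzero element of $R$ in its degree.

Since $G_2=0$, some nonzero $\rho^ja$ is killed by $\rho$. It is then $\partial$ of an element of $C_3$ in filtration $2$, that is, of $\tau^3h_0^2$ or of $\tau^3h_1^2$. The first case would give $\rho^4a=uh_0^2$, which is impossible because $\iota(uh_0^2)\ne0$. Therefore
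\[
0\ne\rho^2a=\partial(\tau^3h_1^2)=\partial(\tau^2\cdot\iota(h_1x))=\rho h_1x^2.
\]
So $h_1x^2$ is nonzero. It is divisible by $\rho$ because $\iota(h_1x^2)=\tau^2h_1^3=0$, and hence it equals $\rho a$.

The element $th_1^3$ is nonzero in $G$ and is killed by $\iota$. By \eqref{eq:div}, it is $\rho^jc$ with $j\ge1$ and $\iota c\ne0$. The only class of $C_4$ in filtration $3$ and stem greater than $3$ is $\tau^2a$, so $j=1$ and $\iota c=\tau^2a$. In the same way, $h_1c$ is nonzero in $G$ and is killed by $\iota$. The only class of $C_4$ in filtration $4$ and stem greater than $5$ is $b$, so $h_1c$ is $\rho^3$ times a lift of $b$.
\end{proof}

The next lemma is the usual bookkeeping of a Bockstein spectral sequence, in a form that needs no pages.

\begin{lemma}\label{lem:basis}
Suppose given homogeneous elements $z_\kappa,y_\mu\in R$ and $e_\mu\in C$, and integers $r_\mu\ge1$, with $\partial e_\mu=\rho^{r_\mu-1}y_\mu$. If the elements $\iota z_\kappa$, $\iota y_\mu$, and $e_\mu$ form a basis of $C$, then
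\[
R=\bigoplus_\kappa\F_2[\rho]\{z_\kappa\}\oplus\bigoplus_\mu\F_2[\rho]/\rho^{r_\mu}\{y_\mu\}.
\]
\end{lemma}

\begin{proof}
Represent $z_\kappa$ and $y_\mu$ by cocycles, and lift a representative of $e_\mu$ to $K$. After changing this lift by a multiple of $\rho$, we have $de_\mu=\rho^{r_\mu}y_\mu$ in $K$. These choices define a map to $K$ from the free $\F_2[\rho]$-complex with these generators and this differential. The map is a quasi-isomorphism modulo $\rho$, so $\rho$ acts invertibly on the cohomology of its cone. For fixed $f$ and $mw$, that cohomology has stems bounded above, so it vanishes.
\end{proof}

\begin{thm}\label{thm:R}
\mbox{}
\begin{enumerate}
\item As an $\F_2[\rho]$-module, $R$ is the direct sum of the free module on
\[
t^jb^k\{1,\ h_1,\ h_1^2,\ c\}\quad\text{and}\quad b^kh_1^{i+3}
\]
and the cyclic modules $\F_2[\rho]/\rho^r\{t^jb^ky\}$, for $(y,r)$ in Table \ref{tbl:tors}. Here $i,j,k\ge0$.
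\item $R$ is the commutative $\F_2$-algebra with the generators in Table \ref{tbl:gens} and the relations in Table \ref{tbl:rels}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{The $\rho$-torsion in $R$, with $\partial e=\rho^{r-1}y$}\label{tbl:tors}
$\begin{array}{c|cccccccc}
\hline
e&\tau h_0^i&\tau^3h_0^i&\tau h_0^ia&\tau^3h_0^ia&\tau^2&\tau^2h_1&\tau^3h_1&\tau^3h_1^2\\
y&h_0^{i+1}&h_0^iu&h_0^{i+1}a&h_0^{i+1}c&x&h_1x&x^2&a\\
r&1&1&1&1&2&2&2&3\\
\hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Generators of $R$}\label{tbl:gens}
$\begin{array}{lllll}
\hline
mw&(s,f,w)&\text{generator}&\text{image in }C&\text{image in }G\\
\hline
0&(-1,0,-1)&\rho&0&\rho\\
0&(0,1,0)&h_0&h_0&0\\
0&(1,1,1)&h_1&h_1&h_1\\
1&(1,1,0)&x&\tau h_1&0\\
2&(0,1,-2)&u&\tau^2h_0&0\\
2&(4,3,2)&a&a&0\\
4&(0,0,-4)&t&\tau^4&t\\
4&(4,3,0)&c&\tau^2a&th_1^3/\rho\\
4&(8,4,4)&b&b&th_1^4/\rho^4\\
\hline
\end{array}$
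\end{table}

\begin{table}[ht]
\caption{Relations in $R$}\label{tbl:rels}
$\begin{array}{ll}
\hline
mw\bmod4&\text{relations}\\
\hline
0&\rho h_0=0,\quad h_0h_1=0,\quad th_1^3=\rho c,\quad h_1c=\rho^3b,\quad u^2=th_0^2,\\
&ua=h_0c,\quad a^2=h_0^2b,\quad c^2=t(h_0+\rho h_1)^2b\\
1&\rho^2x=0,\quad h_0x=\rho h_1x,\quad h_1^2x=0,\quad cx=0\\
2&\rho u=0,\quad\rho^3a=0,\quad h_1u=\rho x^2,\quad h_1x^2=\rho a,\quad h_1a=0,\\
&cu=th_0a,\quad ca=h_0bu\\
3&xu=0,\quad xa=0,\quad x^3=0\\
\hline
\end{array}$
\end{table}

\begin{proof}
(1) The boundaries in Table \ref{tbl:tors} follow from \eqref{eq:bdry} and Lemma \ref{lem:gens}. The elements $e$, the elements $\iota y$, and $1,h_1,h_1^2,\tau^2a$ account exactly once for the products of $1,\tau,\tau^2,\tau^3$ with $h_0^i,h_0^ia,h_1,h_1^2$. Multiplying by $t^jb^k$ and adjoining the elements $b^kh_1^{i+3}$ gives the basis of $C$. Now apply Lemma \ref{lem:basis}.

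(2) The $\rho$-torsion relations are contained in (1). For $mw\equiv0$, part (1) shows that $\iota$ is injective on the $\rho$-power torsion. The relations in these degrees can therefore be checked in $C$ and $G$, where they are immediate from Table \ref{tbl:gens}.

By (1), the stems that occur are $0,1,2$ modulo $8$ for $mw\equiv1$, and $0,\ldots,4$ modulo $8$ for $mw\equiv2$. Nothing occurs for $mw\equiv3$. This gives $h_1^2x=cx=h_1a=0$ and the last row. For $mw\equiv2$ and stems divisible by $4$, the map $\iota$ is injective, which gives the formulas for $cu$ and $ca$. Applying \eqref{eq:bdry} in two ways to $\tau^2h_1$ and to $\tau^3h_1$ gives $h_0x=\rho h_1x$ and $h_1u=\rho x^2$. The relation $h_1x^2=\rho a$ is in Lemma \ref{lem:gens}.

To see that the relations are complete, assign size $0$ to $\rho,t,b$, size $2$ to $h_1,x$, size $3$ to $h_0$, and size $5$ to $u,a,c$. Each relation replaces its left side by monomials of smaller total size. The monomials divisible by no left side are exactly the $\F_2$-basis given by (1).
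\end{proof}

Set $L=R[t^{-1}]$ and $T=G[t^{-1}]=\F_2[\rho^{\pm1},t^{\pm1},h_1]$. Let $\phi\colon L\to T$ be the map that inverts $\rho$. Note that $T$ lies in $mw\equiv0$ and has at most one monomial in each degree.

\begin{cor}\label{cor:shape}
\mbox{}
\begin{enumerate}
\item The map $R\to L$ is injective.
\item $L$ vanishes for $mw\equiv3$ and for $s>\ell(f)$.
\item $\phi L$ is spanned by the monomials of $T$ with $s\le\ell(f)$.
\item $\phi R$ is spanned by the monomials of $G$ with $s\le\ell(f)$ and $s\le f+mw$.
\end{enumerate}
\end{cor}

\begin{proof}
The $\rho$-power torsion in $R$ is free over $\F_2[t]$, and the quotient embeds in $G$. This proves (1), and (2) is read from Theorem \ref{thm:R}(1). In filtration $f$ and $mw=4k\ge0$, that theorem lists exactly one free generator. Its stem is $\ell(f)$ if $f\le4k+2$ and is $f+4k$ otherwise. In both cases this is the smaller of the two numbers. This proves (4), and (3) follows by inverting $t$.
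\end{proof}

\section{The negative cone}\label{sec:N}

Let $\widetilde R=\phi^{-1}(G)$, so that $R\subseteq\widetilde R\subseteq L$.

\begin{thm}\label{thm:N}
There is an exact sequence of $R$-modules
\[
0\to T/(G+\phi L)\xrightarrow{\ m\mapsto[m]\ }N\xrightarrow{\ \delta\ }\widetilde R/R\to0.
\]
The first map lowers $s$ by one and is an isomorphism onto the part of $N$ with $mw\equiv3$. The map $\delta$ raises $f$ by one and is an isomorphism on the rest of $N$; write $\br{z}$ for the class there with $\delta\br{z}=z$. The action of $y\in R$ is given by
\[
y[m]=[\phi(y)m],\qquad y\br{z}=\br{yz}\quad\text{if }mw(y)+mw(z)\not\equiv3,
\]
and by the formula
\begin{equation}\label{eq:link}
x\br{vt^{-k}}=v\br{xt^{-k}}=[t^{1-k}(h_1/\rho)^f],
\end{equation}
where $v$ is $u$, $x^2$, or $a$, and $f=1$, $2$, or $3$ is its filtration.
\end{thm}

These formulas determine every product. Indeed, over the subring of $R$ with $mw\equiv0$, the part with $mw\equiv1$ is generated by $x$, and the part with $mw\equiv2$ is generated by $u$, $x^2$, and $a$.

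\begin{proof}
Put $\overline K=K[t^{-1}]/K$. By Corollary \ref{cor:shape}(1), its cohomology is $L/R$, and so the cohomology of $\overline K[\rho^{-1}]$ is $T/G$. By \eqref{eq:NC}, there is an exact sequence of complexes
\[
0\to\overline K\to\overline K[\rho^{-1}]\to NC\otimes_\bM K\to0,
\]
in which the second map lowers the stem by one. The long exact sequence exhibits $N$ as an extension of the kernel of $L/R\to T/G$ by its cokernel. This is the sequence in the statement. The cokernel contributes only to $mw\equiv3$, and the kernel contributes nothing there by Corollary \ref{cor:shape}(2). The first two product formulas follow from $R$-linearity.

It remains to prove \eqref{eq:link}. If $z$ is a cocycle and $\rho^nz=de$ in $K[t^{-1}]$, then $e/\rho^n$ represents $\br{z}$. Choose $e$ and $e'$ with $de=\rho^nv$ and $de'=\rho^nx$. Then
\[
d(t^{-k}ee'/\rho^{2n})=t^{-k}(ve'+ex)/\rho^n,
\]
which proves the first equality.

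For the second, we may assume $k\ge2$, since the other cases follow on multiplying by $t$. The class $\br{ut^{-k}}$ is represented by $\tau^{3-4k}/\rho$. Since $\tau_0^2\equiv\tau\xi_1$ modulo $\rho$, its product with $x$ is $[t^{1-k}h_1/\rho]$. The relations $\rho x^2=h_1u$ and $\rho a=h_1x^2$ now give the other two cases in turn:
\[
\rho\cdot x\br{x^2t^{-k}}=[t^{1-k}h_1^2/\rho],\qquad
\rho\cdot x\br{at^{-k}}=[t^{1-k}h_1^3/\rho^2].
\]
Each right side is nonzero by Corollary \ref{cor:shape}(3), and $T$ has only one monomial in each degree, so the factor of $\rho$ can be cancelled.
\end{proof}

The module $\widetilde R/R$ is an extension of $(G\cap\phi L)/\phi R$ by the quotient of the $\rho$-power torsion of $L$ by that of $R$. Theorem \ref{thm:R} and Corollary \ref{cor:shape} therefore give the additive answer.

\begin{cor}\label{cor:N}
The following classes form an $\F_2$-basis of $N$.
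\begin{enumerate}
\item[(a)] $\br{t^{-j}b^k\rho^ny}$, for $j\ge1$, $k\ge0$, $(y,r)$ in Table \ref{tbl:tors}, and $0\le n<r$.
\item[(b)] One class $\br{z}$ with $\phi z=\rho^{f-s}h_1^ft^k$, for each $k\ge0$ and $f+4k<s\le\ell(f)$.
\item[(c)] $[\rho^{f-s}h_1^ft^{-k}]$, for $k\ge1$ and $s>\ell(f)$.
\end{enumerate}
\end{cor}

\begin{rmk}
In \cite{GHIR}, the classes $x$, $u$, and $c$ are called $\tau h_1$, $\tau^2h_0$, and $\tau^2a$. The names used there in the negative cone are
\begin{gather*}
\tfrac{\gamma}{\tau^{4k}}=[\rho^{-1}t^{-k}],\qquad
\tfrac{\gamma}{\tau^{4k-1}}=\br{h_0t^{-k}},\qquad
\tfrac{\gamma}{\rho\tau^{4k-2}}=\br{xt^{-k}},\qquad
\tfrac{\gamma}{\tau^{4k-3}}=\br{ut^{-k}},\\
\tfrac{\gamma}{\rho^2\tau^{4k-3}}h_1^2=\br{at^{-k}},\qquad
\tfrac{Q}{\rho^{4k-4}}h_1^{4k-1}=\br{cb^{k-1}t^{-k}},\qquad
\tfrac{Q}{\rho^{4k-1}}h_1^{4k}=\br{b^kt^{-k}},
\end{gather*}
for $k\ge1$. For example, the hidden extension $h_0\cdot\frac{Q}{\rho^{4k}}h_1^{4k+3}=\frac{\gamma}{\tau^{4k+1}}ab^k$ is the relation $h_0c=ua$. The differentials of unbounded length are replaced by the inequalities in Corollary \ref{cor:N}.
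\end{rmk}

\section{The spectrum $ko_{C_2}$}\label{sec:ko}

For any $C_2$-spectrum $X$, with underlying spectrum $X^e$, the cofiber sequence $C_{2+}\to S^0\to S^\sigma$ gives a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\pi_sX^e\xrightarrow{\mathrm{tr}}\pi_{s,w}X\xrightarrow{\ \rho\ }\pi_{s-1,w-1}X\xrightarrow{\ \iota\ }\pi_{s-1}X^e\to\cdots.
\end{equation}
The equivariant Hopf map $\eta$ has degree $(1,1)$ and restricts to the classical Hopf map. With the usual sign, $\omega=2+\rho\eta$ satisfies $\rho\omega=\eta\omega=0$ \cite{Mo,DI1}. It is the class of the free orbit in the Burnside ring.

The ring spectra $ko_{C_2}$ and $k\R$ are the connective covers of equivariant real $K$-theory and of Atiyah's Real $K$-theory. Their underlying spectra are $ko$ and $ku$. Their fixed points have homotopy $\pi_*ko\otimes RO(C_2)$ and $\pi_*ko$. The transfer for $ko_{C_2}$ is $y\mapsto y\otimes(1+\sigma)$, and complexification $ko_{C_2}\to k\R$ induces the augmentation on fixed points; see \cite[Chapter XIV]{M}.

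Write $\cA=\cA^{C_2}$, and let $\cE(1)\subseteq\cA(1)$ be the subalgebra generated by the Milnor operations $Q_0$ and $Q_1$. We use two results of Ricka \cite[Corollaries 6.15 and 6.19]{Ri}: the algebra $\cA$ is free over $\cA(1)$, and $H^{*,*}(k\R)\cong\cA\mm\cE(1)$.

\begin{prop}\label{prop:E2}
There is an isomorphism $H^{*,*}(ko_{C_2})\cong\cA\mm\cA(1)$. Consequently the Adams $E_2$-page of $ko_{C_2}$ is $E=R\oplus N$.
\end{prop}

\begin{proof}
The element $\rho\eta=\omega-2$ vanishes in $k\R$. Since $\pi_1ku=0$, so does $\eta$, by \eqref{eq:les}. Thus complexification extends to a map $ko_{C_2}\wedge C\eta\to k\R$. The underlying source is equivalent to $ku$ by Wood's theorem, and the underlying map has degree one on the bottom cell. It is a $2$-adic equivalence because $H^*(ku)$ is cyclic.

On fixed points, \eqref{eq:les} identifies the homotopy of $\Sigma^{1,1}ko_{C_2}$ with $\pi_*ko\otimes RO(C_2)/(1+\sigma)$. The map $\eta$ acts on this group as multiplication by $\sigma-1$. This is injective, and the augmentation identifies its cokernel with $\pi_*ko$. Hence $ko_{C_2}\wedge C\eta\to k\R$ is a $2$-adic equivalence.

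Let $M=H^{*,*}(ko_{C_2})$. Since $\eta$ is zero in cohomology, we have an exact sequence
\[
0\to\Sigma^{2,1}M\xrightarrow{\ p\ }\cA\mm\cE(1)\to M\to0.
\]
The only nonzero element of $\cA\mm\cE(1)$ in degree $(2,1)$ is $\mathrm{Sq}^2$, so $p(1)=\mathrm{Sq}^2$. The generator of $M$ is therefore killed by $\mathrm{Sq}^1$ and $\mathrm{Sq}^2$, and we get a surjection $q\colon\cA\mm\cA(1)\to M$. The composite $p\circ\Sigma^{2,1}q$ is obtained by applying the exact functor $\cA\otimes_{\cA(1)}-$ to the inclusion of $\bM^{C_2}\{\mathrm{Sq}^2\}$ in $\cA(1)\mm\cE(1)$. So $q$ is also injective. The last statement follows by change of rings.
\end{proof}

\section{The homotopy ring}\label{sec:homotopy}

The Adams spectral sequence is multiplicative and converges to the $2$-completed homotopy groups \cite[Corollary 6.47]{HK}. It restricts to the classical Adams spectral sequence for $ko$ by setting $\rho=0$ and $\tau=1$. Restriction shows that $\eta$ is detected by $h_1$. The element $\omega$ has positive filtration, restricts to $2$, and is killed by $\rho$, so it is detected by $h_0$. Hence $2$ is detected by $h_0+\rho h_1$.

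\begin{prop}\label{prop:collapse}
The Adams spectral sequence for $ko_{C_2}$ collapses at $E_2$.
\end{prop}

\begin{proof}
Assume inductively that $E_r=E$, where $r\ge2$. The differential $d_r$ lowers $s$ and $mw$ by one, raises $f$ by $r$, and commutes with $\rho$, $h_0$, and $h_1$. We divide into cases according to the source.

For $mw\equiv3$, the source is $\rho$-divisible and the target is killed by $\rho^3$.

For $mw\equiv0$, a nonzero source has $s\le\ell(f+1)$, while a nonzero target requires $s-1\ge\ell(f+r)$.

For $mw\equiv2$, the target lies in stem $8k$, $8k+1$, or $8k+2$ and has filtration at most $4k+2$. The classes one stem higher with $mw\equiv2$ have filtration at least $4k+1$.

For $mw\equiv1$, the source is killed by $h_0^2$ and $h_1^2$. No nonzero class with $mw\equiv0$ is killed by both. In $R$, the element $h_0$ acts injectively on the $\rho$-power torsion, and $h_1$ acts injectively on the quotient. In $N$, the same holds for the span of family (a) of Corollary \ref{cor:N} and for the quotient by that span.
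\end{proof}

\subsection{$\tau^4$-periodicity}

Choose $t\in\pi_{0,-4}$ detected by $t$. It restricts to a unit of $\pi_0ko$, and we scale it so that $\iota t=1$.

By \eqref{eq:les}, multiplication by $\rho$ is bijective in negative stems. In those stems $E$ coincides with $G$, and $2$ acts as $\rho h_1$. Therefore
\begin{equation}\label{eq:geom}
\Pi_*[\rho^{-1}]=\Z_2[\rho^{\pm1},t].
\end{equation}
We again write $\phi$ for inversion of $\rho$. Note that $\phi\omega=0$ and $\phi\eta=-2\rho^{-1}$.

\begin{thm}\label{thm:period}
Multiplication by $t$ is a bijection $\Pi_n\to\Pi_{n+4}$ unless $n=-4$ or $n=-5$. Moreover $\Pi_{-1}=0$, and there is an exact sequence
\[
0\to\Pi_{-4}\xrightarrow{\ t\ }\Pi_0\xrightarrow{\ \phi\ }\Z_2[\rho^{\pm1}]\to\Pi_{-5}\to0,
\]
in which the last map lowers the stem by one.
\end{thm}

\begin{proof}
Let $Y$ be the cofiber of $t$ on the completion of $ko_{C_2}$. Its underlying spectrum is contractible, so $\rho$ acts invertibly on $\pi_{*,*}Y$ by \eqref{eq:les}. Then \eqref{eq:geom} shows that $\pi_{*,*}Y=\Z_2[\rho^{\pm1}]$, concentrated in $mw=0$. Also $E$ vanishes for $mw=-1$, so $\Pi_{-1}=0$. The long exact sequence for $Y$ gives the result.
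\end{proof}

\subsection{The periodic ring}

Let $\Lambda=\Pi_*[t^{-1}]$, so that $\Lambda_n=\Pi_n$ for $n\ge0$. In any fixed stem, $E$ agrees with $L$ once $mw$ is large, by Corollaries \ref{cor:shape} and \ref{cor:N}. Thus the Adams filtration induces a complete multiplicative filtration on $\Lambda$ whose associated graded ring is $L$.

Write $\pi_*ko=\Z_2[\eta,\alpha_0,\beta_0]/(2\eta,\eta^3,\eta\alpha_0,\alpha_0^2-4\beta_0)$. Lift the classes $x$, $u$, $a$, $c/t$, and $b/t$ of $L$ to elements $x$, $u$, $a$, $\alpha$, and $\beta$ of $\Lambda$. Table \ref{tbl:gens} shows that, up to $2$-adic units,
\begin{equation}\label{eq:norm}
\begin{gathered}
\iota x=\eta,\qquad\iota u=2,\qquad\iota a=\alpha_0,\\
(\iota\alpha,\phi\alpha)=(\alpha_0,-8\rho^{-4}),\qquad
(\iota\beta,\phi\beta)=(\beta_0,16\rho^{-8}).
\end{gathered}
\end{equation}
Since $(\iota,\phi)$ takes $m+n\omega$ to $(m+2n,m)$, every pair of $2$-adic units comes from a unit of $\pi_{0,0}$. We may therefore rescale so that \eqref{eq:norm} holds exactly. The elements $x$, $u$, and $a$ are called $\tau\eta$, $\tau^2\omega$, and $\tau^2\alpha$ in \cite{GHIR}.

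Let $m_0,m_1,m_2,\ldots$ be the sequence $1,\eta,\eta^2,\alpha,\beta,\eta\beta,\eta^2\beta,\alpha\beta,\ldots$. Then $m_f$ has stem $\ell(f)$, and $\phi m_f=\pm2^f\rho^{-\ell(f)}$.

\begin{thm}\label{thm:Lambda}
The ring $\Lambda$ is the commutative $\Z_2[t^{\pm1}]$-algebra on $\rho,\eta,\alpha,\beta,x,u,a$ with the relations in Table \ref{tbl:htpy}, where $\omega=2+\rho\eta$. Additively:
\begin{enumerate}
\item In stem $s$, let $f$ be least with $\ell(f)\ge s$. Then $\Lambda_0$ is free over $\Z_2$ on $\rho^{\ell(f)-s}m_f$, together with $\omega m_f$ when $s=\ell(f)$ is divisible by $4$.
\item $\Lambda_1=\F_2[\beta]\{x,\rho x,\eta x,\rho\eta x\}$.
\item $\Lambda_2=\Z_2[\beta]\{u,a\}\oplus\F_2[\beta]\{x^2,\rho x^2,\eta x^2,\rho\eta x^2\}$.
\item $\Lambda_3=0$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{Relations in $\Lambda$}\label{tbl:htpy}
$\begin{array}{ll}
\hline
mw&\text{relations}\\
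\hline
0&\rho\omega=\eta\omega=0,\quad\eta^3=\rho\alpha,\quad\eta\alpha=\rho^3\beta,\quad\alpha^2=4\beta\\
1&2x=\rho^2x=\eta^2x=\alpha x=0\\
2&\rho u=\eta a=0,\quad\eta u=\rho x^2,\quad\rho a=\eta x^2,\quad\alpha u=2a,\quad\alpha a=2\beta u\\
3&xu=xa=x^3=0\\
4&u^2=2t\omega,\quad ua=t\omega\alpha,\quad a^2=2t\omega\beta\\
\hline
\end{array}$
\end{table}

\begin{proof}
We read the groups from $L$, using that $2$ is detected by $h_0+\rho h_1$. In stem $s$, the group $\phi L_0$ is a single $\rho h_1$-tower starting in filtration $f$. The kernel of $\phi$ on $L_0$ consists of one $h_0$-tower in each nonnegative stem divisible by $4$. This proves (1). In $L_1$ we have $(h_0+\rho h_1)x=0$, and there is nothing in higher filtration, so $2x=0$. Parts (2), (3), and (4) now follow from Theorem \ref{thm:R}.

By (1), the map $(\iota,\phi)$ is injective on $\Lambda_0$, and hence on $\Lambda_4$. By (3), the map $\iota$ is injective on $\Lambda_2$ in stems divisible by $4$. So the relations with $mw=0$ or $4$, and those for $\alpha u$ and $\alpha a$, follow from \eqref{eq:norm}. Every other relation, apart from $2x=0$, lies in a group of order at most $2$ and follows from Table \ref{tbl:rels}.

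Elements of degrees $(s,w)$ and $(s',w')$ commute up to the factor
\[
(-1)^{(s-w)(s'-w')}(1-\omega)^{ww'}.
\]
This factor acts trivially on products of the generators, because $\rho\omega=\eta\omega=2x=0$.

Finally, the relations reduce every monomial to the listed bases. In $mw=0$, they first reduce it to a multiple of some $\rho^jm_f$. They also imply
\[
\rho^{\ell(f+1)-\ell(f)}m_{f+1}=\rho\eta\,m_f=(\omega-2)m_f
\quad\text{and}\quad\omega^2=2\omega,
\]
which completes the reduction to (1). The last two rows of the table eliminate all products of $x$, $u$, and $a$ except $x^2$. The remaining two rows then give (2) and (3).
\end{proof}

\subsection{The full ring}

Define $[\rho^jt^{-k}]\in\Pi_{-4k-1}$, for $k\ge1$, by requiring that its product with $t^{k-1}$ be the image of $\rho^j$ in $\Pi_{-5}$. Set $[\rho^jt^{-k}]=0$ for $k\le0$, and extend $\Z_2$-linearly.

\begin{thm}\label{thm:Pi}
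\mbox{}
\begin{enumerate}
\item For $n\not\equiv3$, the map $\Pi_n\to\Lambda_n$ is injective. It is bijective unless $n=-4k<0$, in which case its image is $\omega\Lambda_{-4k}$.
\item $\Pi_{4k-1}=0$ for $k\ge0$. For $k\ge1$, the group $\Pi_{-4k-1}$ in stem $s$ is cyclic on $[\rho^{-s-1}t^{-k}]$. Its order is $2^f$, where $f$ is the number of integers $0\le j\le s$ congruent to $0$, $1$, $2$, or $4$ modulo $8$.
\item Products landing in $mw\not\equiv3$ are computed in $\Lambda$. All other products are determined by
\[
y[m]=[\phi(y)m],\qquad x\cdot(vt^{-k})=[2^f\rho^{-2f}t^{1-k}],
\]
where $y\in\Pi_*$ and $(v,f)$ is $(u,1)$, $(x^2,2)$, or $(a,3)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:Lambda}(1), the kernel of $\phi$ on $\Pi_0$ is $\omega\Pi_0$. Its image in stem $s+1$ has index $2^f$, where $f$ is least with $\ell(f)>s$. Parts (1) and (2) follow from Theorem \ref{thm:period}.

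The first sentence of (3) follows from (1). For large $n$, the element $\rho^ny$ equals the polynomial $\rho^n\phi(y)$ in $\rho$ and $t$. Since $[m]$ is divisible by $\rho^n$, this proves the first formula.

What remains is a product of classes with $mw\equiv1$ and $mw\equiv2$. Using the action of $\Pi_0$ and moving powers of $t$ between the factors, we reduce to $x\cdot(vt^{-k})$. Both sides of the second formula vanish for $k\le1$, so let $k\ge2$. The three products are killed by $2$ and lie in cyclic groups of orders $4$, $8$, and $16$, so it suffices to show that they are nonzero. The element $ut^{-k}$ generates a copy of $\Z_2$, so it is detected by the bottom class $\br{ut^{-k}}$ in its bidegree. Hence $x\cdot(ut^{-k})\ne0$ by \eqref{eq:link}. The relations $\rho x^2=\eta u$ and $\rho a=\eta x^2$ then give in turn
\[
\rho x\cdot(x^2t^{-k})=[-4\rho^{-3}t^{1-k}],\qquad
\rho x\cdot(at^{-k})=[-8\rho^{-5}t^{1-k}],
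\]
and these are nonzero by (2).
\end{proof}

\begin{rmk}
Suppose that the image in $\Lambda$ of $y\in\Pi_*$ is detected by a class $z\in L$ of filtration $f$ that is not in $R$. The image of $E\to L$ is $R$, so $y$ has Adams filtration less than $f$. Take $y$ to be $\alpha\beta^{k-1}$, $\beta^k$, $\omega t^{-k}$, $xt^{-k}$, $ut^{-k}$, or $at^{-k}$, with $k\ge1$. In each case the only class in that bidegree below filtration $f$ is $\br{z}$, which therefore detects $y$. In particular, $\alpha$ and $\beta$ are detected by $Qh_1^3$ and $\frac{Q}{\rho^3}h_1^4$. This recovers the hidden $\tau^4$-extensions of \cite{GHIR}, as well as the hidden $\rho$-extension from $Qh_1^3$ to $h_1^3$.
\end{rmk}

\begin{thebibliography}{GHIR}

\bibitem[Ba]{Ba} W. Balderrama, \emph{The $C_2$-equivariant $K(1)$-local sphere}, arXiv:2103.13895.

\bibitem[BS]{BS} M. Behrens and J. Shah, \emph{$C_2$-equivariant stable homotopy from real motivic stable homotopy}, arXiv:1908.08378.

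\bibitem[BI]{BI} E. Belmont and D. C. Isaksen, \emph{$\R$-motivic stable stems}, arXiv:2001.03606.

\bibitem[DI1]{DI1} D. Dugger and D. C. Isaksen, \emph{Motivic Hopf elements and relations}, New York J. Math. 19 (2013), 823--871.

\bibitem[DI2]{DI2} D. Dugger and D. C. Isaksen, \emph{Low dimensional Milnor--Witt stems over $\R$}, Ann. K-Theory 2 (2017), 175--210.

\bibitem[GHIR]{GHIR} B. J. Guillou, M. A. Hill, D. C. Isaksen, and D. C. Ravenel, \emph{The cohomology of $C_2$-equivariant $\cA(1)$ and the homotopy of $ko_{C_2}$}, Tunisian J. Math. 2 (2020), 567--632.

\bibitem[GI]{GI} B. J. Guillou and D. C. Isaksen, \emph{$C_2$-equivariant stable stems}, arXiv:2404.14627.

\bibitem[H]{H} M. A. Hill, \emph{Ext and the motivic Steenrod algebra over $\R$}, J. Pure Appl. Algebra 215 (2011), 715--727.

\bibitem[HK]{HK} P. Hu and I. Kriz, \emph{Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence}, Topology 40 (2001), 317--399.

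\bibitem[IS]{IS} D. C. Isaksen and A. Shkembi, \emph{Motivic connective $K$-theories and the cohomology of $A(1)$}, J. K-Theory 7 (2011), 619--661.

\bibitem[K]{K} H. J. Kong, \emph{The $C_2$-effective spectral sequence for $C_2$-equivariant connective real $K$-theory}, arXiv:2004.00806.

\bibitem[Ma]{Ma} S. Ma, \emph{The Borel and genuine $C_2$-equivariant Adams spectral sequences}, arXiv:2208.12883.

\bibitem[M]{M} J. P. May et al., \emph{Equivariant homotopy and cohomology theory}, CBMS Regional Conference Series in Mathematics 91, Amer. Math. Soc., 1996.

\bibitem[Mo]{Mo} F. Morel, \emph{On the motivic $\pi_0$ of the sphere spectrum}, in Axiomatic, enriched and motivic homotopy theory, Kluwer, 2004.

\bibitem[Ri]{Ri} N. Ricka, \emph{Subalgebras of the $\Z/2$-equivariant Steenrod algebra}, Homology Homotopy Appl. 17 (2015), 281--305.

\bibitem[V]{V} V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 1--57.

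\end{thebibliography}

\end{document}
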